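\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Est}{\mathrm{Est}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{\bf No Dichotomy for the Classical Simulation of\\ Quantum Circuits with Noisy Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum circuits built from a fixed finite set of channels, with no restriction on the wiring. Exact simulation of such circuits leads to Holant problems, which obey dichotomy theorems. We prove that sampling and additive estimation behave in the opposite way. For every uniform family of quantum circuits, there is a finite set of channels on $8$-level systems whose simulation is polynomial-time equivalent to estimating the acceptance probabilities of that family. In particular, every language in $\BQP$ is equivalent to simulating some gate set, and some gate set is exactly as hard to simulate as factoring. If $\BPP\neq\BQP$, then infinitely many inequivalent gate sets are neither classically simulable nor universal, and both properties are undecidable.

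Our gates use random bits to test how they have been wired. Each wiring defect costs a constant factor in the output signal. We use expanders and concatenated error detection to show that the few defects a circuit can afford give it no additional power.
\end{abstract}

\section{Introduction}

Fix a finite set of quantum operations, and allow them to be wired together in any way. How hard is it to simulate the resulting circuits classically? Aaronson asked in 2005 for the structural features that separate simulable gate sets from intractable ones; see the account in~\cite{LM26}. For several restricted families the answer is a short list of cases. These include extended Clifford circuits~\cite{JV14}, two-qubit commuting Hamiltonians~\cite{BMZ16} and conjugated Clifford circuits~\cite{BFK18}.

For \emph{exact} simulation, general answers are now available. An output probability is the value of a tensor network containing the gates and their conjugates, that is, of a Holant instance. With this motivation, Guan, Shao and Tang~\cite{GST26} proved that every conjugate-closed Boolean Holant problem is tractable or \#P-hard. Liu, Meng and Wang~\cite{LMW26} removed the conjugation assumption, and Zhou~\cite{Zho26} proved a decidable dichotomy on every finite domain. Liu and Meng~\cite{LM26} classified the exact amplitudes of all finite unitary qubit gate sets.

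A quantum device, however, does not return exact probabilities. It returns samples, from which probabilities can be estimated with additive error. These two tasks measure the computational power of a gate set, and it is natural to ask whether they can be classified in the same way.

We prove that they cannot, once the gates are allowed to be channels. The complexity of sampling from a finite gate set can equal that of \emph{any} prescribed quantum computation (Theorem~\ref{thm:main}). For example, there is a gate set whose circuits can factor integers, and all of whose circuits can be sampled in classical polynomial time with a factoring oracle. Ladner's theorem and the undecidability of halting then carry over to gate sets (Corollaries~\ref{cor:ladner} and~\ref{cor:undec}). To our knowledge, no finite gate set was previously proved to be intermediate from the assumption $\BPP\ne\BQP$ alone.

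The difficulty is that the circuits have no geometry. Non-dichotomy and undecidability theorems usually rely on some structure that lets local constraints draw a computation tableau, such as inequalities~\cite{FV98}, infinite domains~\cite{BG08} or planarity~\cite{Pla26}. Here, any two wires may be exchanged. We let the gates exchange random bits in order to detect this, but a gate of fixed size detects an exchange only with constant probability. A circuit with $t$ undetected exchanges can therefore keep a signal of size $2^{-O(t)}$. An exact algorithm can rescale this signal for every $t$, which is why our theorem is consistent with the dichotomies above. An additive algorithm may ignore large $t$, but it must handle every circuit with logarithmically many defects. Most of the proof is devoted to those circuits.

Several ingredients are adapted from earlier work. Checking a stack by attaching keys to its cells is related to memory checking~\cite{BEGKN94}. Our error detection uses the code of Jochym-O'Connor and Laflamme~\cite{JL14}, a flag qubit as in~\cite{CR18}, and level reduction as in~\cite{AGP06}. Summing over the values of a few cut wires is the method of circuit cutting~\cite{PHOW20}. Meiburg~\cite{Mei21} enforced circuit structure without geometry in a different setting, to obtain quantum constraint problems complete for $\BQP$ and other particular classes.

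Our gates are not unitary, and each wire has dimension $8$. The theorem makes no claim about unitary gate sets, and we leave open whether it holds for channels on individually wired qubits.

\section{Preliminaries}

\subsection{Definitions and Notations}

A \emph{qudit} is the space $\C^8$ with its computational basis. A \emph{gate} is a completely positive trace-preserving map on a fixed number of qudits, given by a matrix with algebraic entries. A \emph{gate set} $\G$ is a finite set of gates. A \emph{circuit} over $\G$ starts with some number of qudits in the state $\ket0$. It applies gates of $\G$ in sequence, each to an arbitrary tuple of distinct qudits, and finally measures all qudits in the computational basis. It \emph{accepts} if the first outcome is $0$.

\begin{definition}[Simulation problems]
The input consists of a circuit over $\G$ and an error $\varepsilon=1/m$, with $m$ in unary. The problem $\Est(\G)$ asks for the acceptance probability within $\varepsilon$. The problem $\Samp(\G)$ asks for a sample from a distribution within total variation distance $\varepsilon$ of the distribution of all outcomes.
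\end{definition}

We call $\G$ \emph{classically simulable} if $\Samp(\G)$ can be solved in randomized polynomial time. We call it \emph{universal} if every language in $\BQP$ can be decided in randomized polynomial time with an oracle for $\Est(\G)$.

A \emph{uniform family} $Q$ is a polynomial-time algorithm that maps each string $x$ to a qubit circuit $Q_x$. The gates of $Q_x$ are the Hadamard gate $H$, the gate $T=\mathrm{diag}(1,e^{i\pi/4})$ and $\CNOT$. Let $p(x)$ be the probability that measuring the first qubit of $Q_x\ket{0\cdots0}$ gives $1$. The problem $\Est(Q)$ asks for $p(x)$ within $\varepsilon=1/m$, given $x$ and $m$ in unary. Reductions must be correct for every oracle that meets its specification.

\subsection{Networks}

An \emph{amplitude network} is a directed acyclic multigraph whose vertices are labeled by the operators
\[
\ket0,\quad \bra0,\quad H,\quad T,\quad \CNOT,
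\]
and whose edges match output qubits to input qubits. Its \emph{amplitude} is its contraction. All five operators have norm one. Hence, if we cut some edges and pin their ends to basis states, the amplitude has modulus at most one. To \emph{replace} a vertex is to substitute another operator of the same shape. A \emph{basis operator} has one entry equal to $1$ and all other entries equal to $0$.

A \emph{box} is a completely positive, trace-nonincreasing map from some number of wires to some number of wires, where all wires have a common dimension. We view it as the successful branch of an operation that may fail. A \emph{box network} is an acyclic network in which outputs of boxes are joined to inputs of boxes. Unjoined wires are \emph{dangling}, and the network is \emph{closed} if it has none. The \emph{value} $Z\in[0,1]$ of a closed network is its contraction, which is the probability that all boxes succeed. An \emph{entry} of an open network is obtained by contracting each dangling wire with a matrix unit $\ket i\bra j$.

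For fixed labels, a network with $s$ vertices can be contracted by brute force in time $2^{O(s)}$. Such calculations are done exactly in a fixed number field.

\subsection{Known Codes and Expanders}

A code with encoding isometry $E$ \emph{detects single errors} if $E^\dagger AE$ is a scalar for every operator $A$ on one qubit. A CSS code is defined by Pauli operators that are products of $X$'s or products of $Z$'s. It has an encoding circuit made of $H$ and $\CNOT$ gates, and transversal $\CNOT$ acts on two copies of it as the logical $\CNOT$.

\begin{lemma}[See~\cite{JL14}]\label{lm:codes}
The $7$-qubit Steane code and the $15$-qubit Reed--Muller code are CSS codes that encode one qubit and detect single errors. On the first, $H^{\otimes7}$ acts as the logical $H$, and $Z_1Z_2Z_3$ acts as the logical $Z$ for a suitable numbering. On the second, $(T^7)^{\otimes15}$ acts as the logical $T$.
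\end{lemma}

\begin{lemma}[See~{\cite[Lemma 2.1]{Din07}}]\label{lm:expander}
There are a constant $h>0$ and a polynomial-time constructible family of bounded-degree multigraphs, one on each number $n$ of vertices, in which every vertex set $K$ is left by at least $h\min(|K|,n-|K|)$ edges.
\end{lemma}

\section{Main Theorem and Proof Outline}

\begin{theorem}[Main theorem]\label{thm:main}
For every uniform family $Q$ there is a gate set $\G$, computable from a program for $Q$, with the following properties.
\begin{enumerate}
\item $\Est(\G)$ and $\Est(Q)$ are equivalent under deterministic polynomial-time Turing reductions.
\item $\Samp(\G)$ can be solved in randomized polynomial time with an oracle for $\Est(Q)$.
\end{enumerate}
\end{theorem}

Repeated sampling solves $\Est(\G)$, so all three problems are equivalent under randomized reductions.

\begin{corollary}\label{cor:language}
For every language $L\in\BQP$ there is a gate set $\G$ such that $\Est(\G)$, $\Samp(\G)$ and $L$ are equivalent under randomized polynomial-time Turing reductions. In particular, this holds for factoring.
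\end{corollary}

\begin{corollary}\label{cor:ladner}
If $\BPP\ne\BQP$, then there are infinitely many gate sets, with pairwise inequivalent simulation problems, that are neither classically simulable nor universal.
\end{corollary}

\begin{corollary}\label{cor:undec}
From a Turing machine one can compute a gate set that is universal if the machine halts, and classically simulable if it does not. Hence both properties are undecidable unless $\BPP=\BQP$.
\end{corollary}

\paragraph{Proof Overview}
Fix $Q$. All implicit constants may depend on it. The proof has four steps, and each step removes one restriction on the wiring.

In Section~\ref{sec:robust}, we write $p(x)$ as the amplitude of a network $N_x$ that is of no further use when damaged. After $f$ of its vertices are replaced, its amplitude can still be estimated with an oracle for $\Est(Q)$, at cost $2^{O(f)}$.

In Section~\ref{sec:verify}, we design boxes that test whether they are wired as some $N_x$. Every vertex runs a machine that guesses $x$ and its own position, and compares these guesses with those of its neighbors. If a network passes the tests with probability $2^{-t}$, then deleting $O(t)$ vertices leaves only small pieces and nearly complete copies of networks $N_x$.

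In Section~\ref{sec:qubit}, we split each wire into qubits that may be wired separately. In Section~\ref{sec:circuits}, we turn the boxes into channels. Each wire carries a share of a secret bit, so that the output is exactly uniform unless the network is closed. This prevents a circuit from reading a computation before the tests have been completed.

\section{Networks That Tolerate Replaced Vertices}\label{sec:robust}

In this section, we prove the following proposition.

\begin{proposition}\label{prop:robust}
From $x$ one can construct in polynomial time an amplitude network $N_x$ with amplitude $p(x)$ and the following property. Suppose that $f$ vertices are replaced by operators with entries in $\{0,1,\pm1/\sqrt2,e^{i\pi/4}\}$. Then the new amplitude can be estimated within $\varepsilon$ in time $\poly(|x|,2^f,1/\varepsilon)$, with an oracle for $\Est(Q)$.
\end{proposition}

\subsection{Gadget Construction}

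Encode a qubit in the Steane code, and encode each of the seven qubits in the Reed--Muller code. We call the seven groups of $15$ qubits the \emph{inner blocks}. Let $E$ be the resulting isometry into $105$ qubits. We also write $E$ for its tensor powers.

\begin{lemma}\label{lm:gadgets}
For each $g\in\{\ket0,\bra0,H,T,\CNOT,I\}$ there is an open amplitude network $\widehat g$ such that:
\begin{enumerate}
\item $\widehat gE=Eg$ and $E^\dagger\widehat g=gE^\dagger$. Moreover, $\widehat I=EE^\dagger$.
\item If $\widehat g\,'$ is obtained by replacing one vertex of $\widehat g$, then $E^\dagger\widehat g\,'E$ is a scalar multiple of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $E^\dagger AE$ is a scalar in two cases. The first is that $A$ acts on one inner block, since the outer code detects single errors. The second is that $A$ acts on at most one qubit of each inner block, since the inner code detects single errors.

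For $\CNOT$, use the transversal gate. For $T$, compute the parity of the first three Steane qubits into the third, apply $T$ to it, and uncompute. Implement each of these gates transversally on the inner blocks. For $H$, decode each inner block, apply $H$, and encode it again. These three gadgets are unitary and satisfy $\widehat gE=Eg$, which gives~(1). Replacing one vertex changes $\widehat g$ to $A\widehat g$. For $H$, the operator $A$ acts on one inner block. For $\CNOT$ and $T$, it acts on at most one qubit of each inner block. This gives~(2).

Next, let $P=\prod_jP_j$ be a product of $X$'s or of $Z$'s. We \emph{test} $P$ as follows. Prepare two ancillas $a,a'$ in the state $(\ket{00}+\ket{11})/\sqrt2$. Apply each $P_j$ controlled by $a$, and project the ancillas onto the same state. This uses only the five operators, and it implements $(I+P)/2$.

We claim that a test with one replaced vertex implements
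\begin{equation}\label{eq:test}
A_0+A_1P,\qquad\text{where $A_0,A_1$ act on one qubit.}
\end{equation}
If the vertex belongs to the preparation or projection of the ancillas, this holds with scalars $A_0,A_1$. Otherwise, some controlled $P_j$ becomes an operator $A$ on $a$ and qubit $j$. The ancilla $a'$ forces the initial and final values of $a$ to agree. So the test implements $\frac12\sum_{c\in\{0,1\}}\bra cA\ket c\,P_j^c\,P^c$, which has the form~\eqref{eq:test}.

Let $\widehat I$ test all generators of the code in sequence. Then $\widehat I=EE^\dagger$. If one vertex is replaced, then $E^\dagger\widehat I'E=E^\dagger(A_0+A_1)E$ is a scalar.

For $g=\ket0$, prepare $E\ket0$ by an encoding circuit, and then test the logical $Z$. If the encoding circuit is altered, then the test followed by $E^\dagger$ maps its output to a multiple of $\ket0$. If the test is altered, then~\eqref{eq:test} gives $E^\dagger(A_0+A_1)E\ket0$, which is again such a multiple. For $g=\bra0$, use the mirror image of this gadget.
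\end{proof}

\subsection{Level Reduction}

Given an amplitude network $N$, define $N^+$ by substituting $\widehat g$ for each vertex $g$, and three consecutive copies of $\widehat I$ for each edge. By Lemma~\ref{lm:gadgets}, $N^+$ has the same amplitude as $N$. It is larger by at most a constant factor.

\begin{lemma}\label{lm:level}
Replace $f$ vertices of $N^+$ by operators whose entries have modulus at most one. The resulting amplitude is a linear combination of $2^{O(f)}$ amplitudes, each obtained by replacing at most $2f/3$ vertices of $N$ by basis operators. The coefficients have modulus at most $2^{O(f)}$, and the combination can be computed in time $2^{O(f)}\poly(|N|)$.
\end{lemma}

\begin{proof}
Call an edge of $N$ \emph{heavy} if each of its three copies of $\widehat I$ contains a replaced vertex. On every other edge, choose an unaltered copy, write it as $EE^\dagger$, and cut between the two factors. The network falls into \emph{clusters}, one for each connected component of the graph of heavy edges on the vertices of $N$. The tensor of a cluster has one qubit index for each end of a non-heavy edge at its vertices.

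A cluster with at most one replaced vertex has no heavy edge, so it corresponds to a single vertex $g$. By Lemma~\ref{lm:gadgets}(1), we can move $E$ and $E^\dagger$ through the unaltered gadgets until they enclose the altered one. So the tensor of the cluster is $g$ if nothing is replaced, and is a multiple of $g$ otherwise, by Lemma~\ref{lm:gadgets}(2).

A cluster with $f'\ge2$ replaced vertices has at most $f'/3$ heavy edges. So it corresponds to at most $1+\lfloor f'/3\rfloor\le2f'/3$ vertices of $N$. It has size $O(f')$, and we compute its tensor by brute force. Expand this tensor into products of basis operators at those vertices, using the index $0$ on the heavy edges. There are $2^{O(f')}$ terms, with coefficients of modulus at most $2^{O(f')}$. Multiplying over all clusters proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Start with all qubits in $\ket0$ and apply $Q_x$. Copy the first qubit to a new qubit by $\CNOT$, and flip the new qubit. Apply $Q_x^\dagger$, and contract every qubit with $\bra0$. Since $X=HT^4H$ and $T^\dagger=T^7$, this is an amplitude network $N$. Its amplitude is $p(x)$.

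Let $s=|N|$, and let $k$ be the least integer with $(3/2)^k>s$. Obtain $N_x$ by applying the operation $N\mapsto N^+$ a total of $k$ times. Its size is polynomial in $s$.

Given $f$ replaced vertices, apply Lemma~\ref{lm:level} at each level. The number of replaced vertices decreases geometrically. So we obtain a combination of $2^{O(f)}$ amplitudes of $N$, each with at most $(2/3)^kf$ replaced vertices, and with coefficients of modulus at most $2^{O(f)}$. If $f\ge s$, compute these amplitudes by brute force in time $2^{O(f)}$. If $f<s$, no replaced vertex remains, and every amplitude equals $p(x)$. One oracle query with error $\varepsilon2^{-O(f)}$ then suffices.
\end{proof}

\section{Verifying the Wiring}\label{sec:verify}

In this section, we construct boxes whose networks are equivalent to $Q$. We include open networks because they are needed in Section~\ref{sec:qubit}.

\begin{proposition}\label{prop:boxes}
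There is a finite set $\B$ of boxes on wires of some dimension $D$, of which only one, called \emph{end}, has no outputs, such that:
\begin{enumerate}
\item From $x$ one can construct in polynomial time a closed network over $\B$ with exactly one end box and with value $p(x)^2$.
\item Every entry of a network $W$ over $\B$ with $b$ dangling wires can be estimated within $\varepsilon$ in time $\poly(|W|,2^b,1/\varepsilon)$, with an oracle for $\Est(Q)$.
\end{enumerate}
\end{proposition}

\subsection{The Machine and the Boxes}

Number the vertices of $N_x$ in topological order. Add the edges of the expander of Lemma~\ref{lm:expander} on these vertices, omitting loops and directing each edge forward. The new edges are \emph{idle}: they carry no qubit. Call the resulting graph $G_x$, write $|G_x|$ for its number of vertices, and number its edges. The \emph{kind} of a vertex consists of its operator and its numbers of incoming and outgoing idle edges. There are finitely many kinds. The edge ends at a vertex are its \emph{ports}, numbered in a way determined by the kind.

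We use a nondeterministic machine with two stacks, which can simulate any Turing machine in polynomial time. It has one initial state for each kind. Besides the usual instructions, it has the instructions \emph{draw}, \emph{offer}, \emph{take}, and \emph{say $\sigma$ on a port}, where $\sigma\in\{0,1,\sharp\}$. Starting from the state for kind $\kappa$, it runs the following program.
\begin{enumerate}
\item Guess $x$ and a vertex $i$. Write down $G_x$, and continue only if $i$ has kind $\kappa$.
\item For each edge $e$ at $i$, in increasing order, say on its port a binary encoding of $(x,e)$, one symbol at a time.
\item For $j=1,\ldots,|G_x|$, perform \emph{round $j$}. If $j=i$, draw once and then offer $|G_x|-1$ times. If $j\ne i$, take once. Then, for each edge at $i$ in increasing order, say $\sharp$ on its port.
\item Empty both stacks and halt.
\end{enumerate}

There are finitely many types of wires.
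\begin{itemize}
\item An \emph{edge} carries a bit, called its key, and also a qubit unless it is idle.
\item A \emph{head} has one type for each state of the machine. It carries one key for each stack, one key for each port, and a \emph{tag}. All of these are bits.
\item A \emph{cell} has one type for each stack and stack symbol. It carries two bits.
\item A \emph{token} carries nothing.
\end{itemize}
Let $\C^D$ be the direct sum of the corresponding spaces. A box projects each input onto the summand that it expects, and dephases all bits. A \emph{fresh} bit is uniformly random and independent of everything else. To \emph{compare} two bits is to succeed only if they are equal.

The set $\B$ contains the following boxes. Those acting on heads come in one version for each applicable transition, or pair of transitions, of the machine. They update the state accordingly and preserve all bits not mentioned.
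\begin{itemize}
\item A \emph{vertex} box of kind $\kappa$ has the incoming and outgoing edges of that kind. It applies the operator of $\kappa$ to the qubits, and puts a fresh key on each outgoing edge. It also outputs a head in the initial state for $\kappa$. The port keys of this head are the keys of the corresponding edges, and its other bits are fresh.
\item A \emph{move} box only changes the state of a head.
\item A \emph{push} box generates a fresh bit $k$. It outputs a cell whose bits are $k$ and the old stack key, in this order. The stack key of the head becomes $k$.
\item A \emph{pop} box consumes a cell and compares its first bit with the stack key. The second bit of the cell becomes the new stack key.
\item A \emph{talk} box acts on two heads that say the same symbol. It compares the keys of the two ports on which they speak. If the symbol is $\sharp$, it also compares the tags.
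\item A \emph{draw} box gives a head a fresh tag. A \emph{copy} box copies the tag of an offering head to a taking head.
\item A \emph{halt} box turns a halted head into a token. A \emph{merge} box turns two tokens into one. The \emph{end} box consumes a token.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}(1)]
Wire the vertex boxes according to $G_x$. Let the head of vertex $i$ guess $(x,i)$ and run the program. Send each cell from its push to the matching pop. Pair the talks along the edges of $G_x$, and in round $j$ let head $j$ offer its tag to each other head in turn. All heads process the edges and rounds in the same order, so the network is acyclic. Merge all tokens, and attach one end box.

Every comparison involves two copies of the same bit, so it succeeds. The value is therefore the squared modulus of the amplitude of $N_x$, which is $p(x)^2$.
\end{proof}

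\subsection{Counting Defects}

Now fix an arbitrary network $W$ with $b$ dangling wires, and one of its entries. The entry is zero if a wire joins ports of different types. It is also zero if a boundary matrix unit lies outside the expected summand or is off-diagonal in a bit. We assume that none of these occurs.

Let $G$ be the graph formed by the vertex boxes and the edge wires. The qubits and the bits never interact. Hence the entry equals
\begin{equation}\label{eq:factor}
q\cdot a\,\overline{a'}.
\end{equation}
Here $q$ is the probability that all comparisons succeed and all dangling output bits have their prescribed values. The numbers $a$ and $a'$ are amplitudes of $G$ with its dangling qubits pinned to basis states. Thus $|a|,|a'|\le1$.

Every bit on every wire is a copy of a unique \emph{origin}, which is a fresh bit or a bit on a dangling input. The origin can be read off from $W$. A comparison is \emph{defective} if its two bits have different origins. Let $\Theta$ be the graph on the origins with one edge for each defective comparison. Let $t$ be its number of vertices minus its number of connected components. At most $2t$ origins are non-isolated in $\Theta$.

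The number $q$ is the probability of a system of equalities among fair bits and constants, so it can be computed exactly in polynomial time. The origins in each component of $\Theta$ must agree, and only $O(b)$ origins are not fresh. Therefore
\begin{equation}\label{eq:weight}
q\le2^{-t+O(b)}.
\end{equation}

The head created by a vertex box follows a path through $W$. Call the vertex \emph{sound} if none of its edges is dangling, its head reaches a halt box, and no comparison of stack keys or port keys on that path is defective.

\begin{lemma}\label{lm:unsound}
Only $O(t+b)$ vertices of $G$ are not sound.
\end{lemma}

\begin{proof}
At most $b$ vertices have a dangling edge or a head path that ends in a dangling wire. In a defective pop, the first bit of the cell has a non-isolated origin. Distinct cells have first bits with distinct origins, and each cell is consumed at most once. So there are at most $2t$ defective pops. Finally, a vertex with a defective port comparison has a port key of non-isolated origin. Each origin is a port key of at most two vertices, so there are at most $4t$ such vertices.
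\end{proof}

\begin{lemma}\label{lm:local}
The head of a sound vertex follows a genuine halting run of the machine, and so determines a pair $(x,i)$. Suppose an edge of $G$ joins two sound vertices, with pairs $(x,i)$ and $(x',i')$. Then $x=x'$, and $G_x$ has an edge joining $i$ and $i'$ at the same two ports.
\end{lemma}

\begin{proof}
Consider the stack defined by the head's own sequence of pushes and pops. We claim that the origin of the stack key is always the push that created the top cell, or the vertex box if the stack is empty. A push preserves this property. At a non-defective pop, the first bit of the consumed cell has the same origin as the stack key. The only such cell is the top cell. So the correct symbol is read, and the previous key is restored. This proves the claim and the first assertion.

The key of an edge is held as a port key only by the heads of its two endpoints. If both endpoints are sound, then each of them speaks on this port only to the other. Since $W$ is acyclic, they pass through their common talk boxes in the same order. Thus they say the same word on this edge. That word encodes $x$ and an edge $e$ of $G_x$. Each head says it only on the port at which $e$ meets its position. One of the two ports is outgoing and the other is incoming, so they are the two ends of $e$.
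\end{proof}

By Lemma~\ref{lm:local}, each connected component of the sound vertices maps to a single graph $G_x$, preserving kinds and ports. This map could still be a covering with many sheets. The tags rule this out.

\begin{lemma}\label{lm:inject}
There is a set $S$ of $O(t+b)$ vertices, computable in polynomial time, such that every component of $G-S$ maps injectively to some $G_x$, preserving kinds and ports.
\end{lemma}

\begin{proof}
Let $K$ be a component of the sound vertices, and let $m_{K,j}$ be the number of its vertices at position $j$. In round $j$, each of these vertices draws its own fresh tag. No head changes its tag while it says the symbols $\sharp$ of that round. The $j$th symbol $\sharp$ on an edge of $K$ compares the round-$j$ tags of its endpoints. As $K$ is connected, the $m_{K,j}$ fresh tags lie in one component of $\Theta$.

These sets of tags are disjoint for different pairs $(K,j)$. It follows that $\sum(m_{K,j}-1)\le t$, where the sum is over the pairs with $m_{K,j}\geq 1$. So at most $2t$ vertices share their position with another vertex of their component. Let $S$ consist of these vertices and the vertices that are not sound.
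\end{proof}

\subsection{Evaluating an Arbitrary Network}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}(2)]
Compute $q$. If $q\le\varepsilon$, return zero. Otherwise, \eqref{eq:weight} gives $t\le\log_2(1/\varepsilon)+O(b)$, so we can afford time $2^{O(t+b)}$. By~\eqref{eq:factor}, it remains to estimate $a$ and $a'$. We treat $a$.

Take $S$ from Lemma~\ref{lm:inject}, and sum over the values of the qubits on the edges meeting $S$. There are $2^{O(t+b)}$ terms. Each is a product of known entries at the vertices of $S$ and of one pinned amplitude $a_K$ for each component $K$ of $G-S$. All factors have modulus at most one. So it suffices to estimate every $a_K$ within $\varepsilon2^{-O(t+b)}/|W|$.

Identify the vertices of $K$ with their images in $G_x$. Note that $|x|\le|W|$, because a sound head has written down $x$. Call a port of $K$ \emph{cut} if its edge in $G$ leads to $S$, and let $r=O(t+b)$ be the number of cut ports. Every edge of $G_x$ that leaves $K$ does so at a cut port. By Lemma~\ref{lm:expander}, either $|K|\le r/h$ or $|G_x|-|K|\le r/h$.

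In the first case, compute $a_K$ by brute force. In the second case, we express $a_K$ through $N_x$. Replace each vertex outside $K$ by the basis operator with all indices zero. At each vertex of $K$ with cut ports, fix those indices of its operator to their pinned values, and require the corresponding edges of $N_x$ to carry $0$. By injectivity, an edge of $G_x$ with both ends in $K$ is either an edge of $K$ or has both ports cut. Hence the amplitude of the modified network is exactly $a_K$. Only $O(r)$ vertices have been replaced, and Proposition~\ref{prop:robust} applies.
\end{proof}

\section{Reduction to Qubit Wires}\label{sec:qubit}

The dimension $D$ depends on $Q$. In this section, we replace each wire by a bundle of qubits, which a network is free to separate.

\begin{proposition}\label{prop:qubit}
There is a finite set $\B'$ of boxes on qubit wires, with only one box without outputs, for which Proposition~\ref{prop:boxes}(1) holds. The value of every closed network $W$ over $\B'$ can be estimated within $\varepsilon$ in time $\poly(|W|,1/\varepsilon)$, with an oracle for $\Est(Q)$.
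\end{proposition}

Put $m=2D$. Let $J$ map the $j$th basis vector of $\C^D$, for $1\le j\le D$, to the uniform superposition of the $m$-bit strings of weight $2j-1$. For a set $A$ of $m$ qubits, let $\Pi_A$ be the projector $JJ^\dagger$ on $A$. Its range is symmetric, so no ordering of $A$ is needed.

\begin{lemma}\label{lm:overlap}
There is $c<1$ such that $\|\Pi_B\Pi_A\|^2\le c$ whenever $A\cap B\ne\emptyset$ and $A\ne B$.
\end{lemma}

\begin{proof}
There are finitely many sizes of $A\cap B$. So it suffices to show that a vector fixed by both projectors is zero. Such a vector is symmetric on $A$ and on $B$, and hence on $A\cup B$. Choose $u\in B\setminus A$, and consider its component of Hamming weight $w$ on $A\cup\{u\}$. This component is symmetric on these qubits and is still fixed by $\Pi_A$.

Suppose it is nonzero. If $1\le w\le m$, then both weights $w$ and $w-1$ occur on $A$. If $w=0$ or $w=m+1$, then the weight on $A$ is $0$ or $m$. In each case an even weight occurs on $A$, which is impossible in the range of $\Pi_A$.
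\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qubit}]
For each box of $\B$, form a box that applies $J^\dagger$ to each input bundle of $m$ qubits, applies the original box, and applies $J$ to each output. These boxes form $\B'$. Keeping the bundles together gives the first assertion.

Let $W$ be a closed network over $\B'$. Call a bundle \emph{split} unless its qubits form both an output bundle and an input bundle. Let $s$ be the number of split output bundles. By counting qubits, there are also $s$ split input bundles.

Execute the boxes in topological order, conditioning on success. For a split output bundle $A$, consider the first box that receives one of its qubits. At that time, the state is supported on the range of $\Pi_A$. This box has an input bundle $B\ne A$ that meets $A$. By Lemma~\ref{lm:overlap}, it succeeds with probability at most $c$. If every box has at most $\Delta$ input qubits, then at least $s/\Delta$ distinct boxes arise in this way. Therefore $Z(W)\le c^{s/\Delta}$.

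If this bound is at most $\varepsilon$, return zero. Otherwise $s=O(\log(1/\varepsilon))$. Remove the at most $2s$ boxes that have a split bundle. What remains is an encoded network over $\B$ with $b=O(s)$ dangling wires. The removed boxes form a tensor that we compute by brute force. Thus $Z(W)$ is a combination of $D^{2b}$ entries of the remaining network, with known coefficients of modulus at most $2^{O(s)}$. Estimate these entries by Proposition~\ref{prop:boxes}(2).
\end{proof}

\section{From Closed Networks to Circuits}\label{sec:circuits}

A circuit need not form a closed network. It could stop before the verification and measure its qudits. In this section, we design the gates so that this reveals nothing.

Identify a qudit with three qubits, called \emph{data}, \emph{spare} and \emph{mask}. Choose the identification so that the computational basis consists of the vectors $\ket\beta\ket\pm$, where $\ket\beta$ ranges over the four Bell states of data and spare. Let the first two basis vectors be $\ket0=\ket{\beta_0}\ket+$ and $\ket1=\ket{\beta_0}\ket-$. To \emph{encode} a qubit and a bit, put the qubit in data, make spare maximally mixed, and put the bit in the standard basis of mask. To \emph{decode}, discard spare and measure mask in its standard basis. Two facts follow directly.
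\begin{itemize}
\item[(F1)] Measuring an encoded qudit in the computational basis gives a uniform outcome that is independent of everything else.
\item[(F2)] Decoding $\ket0$ or $\ket1$ gives a maximally mixed qubit and an independent uniform bit.
\end{itemize}

For each box $\Phi\in\B'$, define a gate with one input qudit for each input of $\Phi$, and one further qudit for each output of $\Phi$. It acts as follows.
\begin{enumerate}
\item Decode the input qudits, and reset them to $\ket0$.
\item Apply to the data an operation whose successful branch is $\Phi$. On failure, prepare the output data in a fixed state.
\item On success, let $\sigma$ be the sum modulo $2$ of the input masks. On failure, let $\sigma$ be a fresh bit.
\item Choose the output masks uniformly at random, subject to having sum $\sigma$. Encode the outputs, overwriting the output qudits.
\end{enumerate}
The end box has no outputs. Its gate instead overwrites one further qudit with the basis state $\ket\sigma$, which we call a \emph{readout}. These gates are channels with algebraic entries, and they form the gate set $\G$.

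In a circuit over $\G$, a \emph{link} is an encoded output that is decoded by the next gate acting on that qudit. The links divide the gates into connected components. A readout \emph{survives} if no later gate acts on it. A component is \emph{complete} if all its inputs and encoded outputs are links, and all its readouts survive. A complete component is a closed network over $\B'$.

\begin{lemma}\label{lm:distribution}
The outcomes of a circuit over $\G$ are distributed as follows. A qudit that was never used, or was last reset, gives $0$. A qudit that was last encoded gives an independent uniform outcome. The surviving readouts are independent uniform bits, except that the sum of the readouts of each complete component is even with probability $(1+Z)/2$, where $Z$ is the value of that component.
\end{lemma}

\begin{proof}
By (F1), we may regard the encoded outputs that are not links as discarded. An input that is not a link is in the state $\ket0$ or $\ket1$. By (F2), its effect does not depend on which. Hence the components are independent.

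Fix a component and a nonempty set $R$ of its surviving readouts. We compute the expectation of $(-1)^{\sum R}$ by evolving this observable backward through the gates. At each stage, it is an operator on the data qubits, multiplied by the sign $(-1)^{\text{sum}}$ of a set of masks and readouts. Call these masks and readouts \emph{marked}. There are three cases at a gate.
\begin{itemize}
\item None of its outputs is marked. Then none of its input masks becomes marked.
\item Some but not all of its outputs are marked. A proper subset of the output masks is uniform and independent of the data and of the inputs. So the observable becomes zero.
\item All its outputs are marked, and they contribute $(-1)^\sigma$. The failure branch then cancels. The data operator is mapped by the adjoint of $\Phi$, and all input masks become marked.
\end{itemize}
Suppose the expectation is nonzero. Then the second case never occurs. So two gates joined by a link are in the same case, and since $R\ne\emptyset$, every gate of the component is in the third case.

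A discarded output is never marked. A marked input that is not a link gives expectation zero by (F2). Thus the component is complete, and $R$ consists of all its readouts. In that situation, the backward evolution is the contraction of the boxes, and the expectation is $Z$. These expectations determine the stated distribution.
\end{proof}

\section{Proof of the Main Theorem and Its Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step in the construction of $\G$ is effective, given a program for $Q$.

Given $x$, take the closed network over $\B'$ with one end box and value $p(x)^2$. It is connected, since every component of a closed acyclic network contains a box without outputs. Implement it as a circuit with one qudit for each wire, and put the readout on the first qudit. By Lemma~\ref{lm:distribution}, the circuit accepts with probability $(1+p(x)^2)/2$. An estimate of this probability within $\varepsilon^2/4$ gives $p(x)$ within $\varepsilon$. So $\Est(Q)$ reduces to $\Est(\G)$.

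Conversely, given a circuit over $\G$ with $n$ gates, find its complete components. Estimate the value of each within $\varepsilon/n$, using Proposition~\ref{prop:qubit}. By Lemma~\ref{lm:distribution}, these estimates give the acceptance probability within $\varepsilon$. They also let us sample all outcomes within total variation distance $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:language}]
Take a bounded-error circuit for $L$ on input $x$, with $w\ge|x|+2$ qubits. Let $Q_x$ output the majority of $O(w)$ independent runs, so that $|p(x)-L(x)|\le2^{-w}$. An oracle for $\Est(Q)$ then decides $L$.

Conversely, if $\varepsilon\ge2^{-w}$, then $L(x)$ is a valid estimate of $p(x)$. If $\varepsilon<2^{-w}$, we compute the acceptance probability of one run, and hence $p(x)$, in time $2^{O(w)}=\poly(1/\varepsilon)$. So $\Est(Q)$ is equivalent to $L$, and Theorem~\ref{thm:main} applies. The decision version of factoring is in $\BQP$ by~\cite{Sho97}.
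\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ladner}]
Let $L\in\BQP\setminus\BPP$. Ladner's delayed diagonalization~\cite{Lad75} gives a set $A\in\mathrm P$ such that $L'=L\cap A$ satisfies $L'\notin\BPP$ and $L\notin\BPP^{L'}$. We recall why it applies to probabilistic machines.

Enumerate the clocked probabilistic oracle machines. For each machine, first let $A$ contain all strings of successive lengths, until an input is found on which the machine, without oracle, errs on $L'$ with probability greater than $1/3$. Then let $A$ omit all strings of successive lengths, until an input is found on which the machine, with oracle $L'$, errs on $L$ with probability greater than $1/3$. The search at length $n$ is limited to $n$ steps, which keeps $A$ in $\mathrm P$. Membership in $L$ and all acceptance probabilities are computable, so every such input is eventually found. A stage that never ended would put $L$ in $\BPP$.

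The language $L'$ is in $\BQP\setminus\BPP$ and reduces to $L$. Repeating the construction gives an infinite strictly descending chain below $L$. Apply Corollary~\ref{cor:language} to its members.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Given a Turing machine $M$, read $x$ as the description of a qubit circuit followed by padding. Let $Q_x$ be this circuit if $M$ halts within $|x|$ steps, and a circuit with no gates otherwise. If $M$ halts, then $\Est(Q)$ decides every language in $\BQP$. If it does not, then $p$ is identically zero. Apply Theorem~\ref{thm:main}. If $\BPP\ne\BQP$, no gate set is both classically simulable and universal, so deciding either property would decide whether $M$ halts.
\end{proof}

All these results also hold with a single gate. Indeed, the tensor product of the gates of $\G$ can replace any one of them, if its other factors are applied to unused qudits. They also hold for circuits on a line whose gates act on consecutive qudits, after adding the swap gate, since swaps only change the wiring.

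\end{document}
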